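\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cG}{\mathcal G}
\newcommand{\eK}{\mathsf K}
\newcommand{\eE}{\mathsf E}
\newcommand{\av}{\mathbb E}

\title{Protected defect correlators of arbitrary dimension\\ in ABJM theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute topological correlators of chiral primaries of arbitrary dimension in the presence of the $\frac12$--BPS Wilson line of the $U(N_1)_k\times U(N_2)_{-k}$ ABJM model. Mass deformations reach only the operators generated by the stress tensor multiplet. We instead localize the topological sector directly, by treating its supercharge as a deformation of an $\mathcal N=2$ twist. The outcome is a finite-dimensional integral with a positive measure. In the planar limit we determine the one- and two-point functions for all dimensions and all values of the two 't Hooft couplings. The one-point functions reproduce the tree-level and the holographic results for every dimension, and they contain the exact bremsstrahlung function as their first case.
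\end{abstract}

\section{Introduction}

A conformal line defect gives expectation values to the local operators of the bulk theory. These one-point functions are the coefficients of the operator expansion of a small loop, and they enter every crossing equation for bulk operators near the defect \cite{Billo}. For the $\frac12$--BPS Wilson line of $\mathcal N=4$ SYM they are known for all chiral primaries at any coupling, and in the planar limit they are ratios of Bessel functions \cite{SZ,GP}.

In three dimensions, the natural tool for this problem is the topological sector of $\mathcal N\geq4$ theories \cite{CLPY,BPR}. Guerrini \cite{G} showed that this sector can be placed on a circle linking a $\frac12$--BPS line. He then used a Ward identity for mass deformations to compute correlators of the dimension one operator with the Wilson line of the ABJM model \cite{ABJM,ABJ,DT}, and expanded the one- and two-point functions at weak coupling.

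That computation has since been resummed to all orders in $1/N$ \cite{AGG}, which also gave the one-point function of the dimension two operator in the product of two stress tensor multiplets. The planar one-point function at dimension one is equivalent to the bremsstrahlung function, which is known at any coupling \cite{BPV,Preti}. For general dimension, to our knowledge, only two limits are available: the tree level \cite{JWY} and the classical probe brane \cite{ZJW}.

The obstacle is that the topological sector has been localized only in Yang-Mills theories \cite{DPY,DFPY}, where $\mathcal N=4$ vector multiplets exist off shell. By duality this covers ABJM at $k=1$, where higher operators have been studied without defects \cite{MPW,CKS,HO}. However, the vev of the Wilson loop converges only for $k>2$.

In this paper we remove the restriction to dimension one. We obtain three results.
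\begin{itemize}
\item We derive a localization formula for the non-monopole operators of the topological sector in the Chern-Simons-matter theory, with or without the line, Eq.~\eqref{loc}.
\item We reduce it, at finite $N_1$, $N_2$ and $k$, to an average of symmetric polynomials in a positive measure, Eq.~\eqref{finite}.
\item We solve for the planar one- and two-point functions of operators of any dimension at any coupling, Eq.~\eqref{main}. The first of these is the ABJM counterpart of the formula of \cite{SZ}.
\end{itemize}

The localization is a path integral argument, with the level of rigor usual for the subject. It uses the twisted formalism for $\mathcal N=2$ theories \cite{ACMV,ESW,CDG}. The idea of viewing a superconformal supercharge as a deformation of a minimal twist is due to Saberi and Williams \cite{SW}, and the flat space topological deformations of Chern-Simons-matter theories were constructed by Garner \cite{Garner}. Our additional observation is a selection rule on $S^3$, which removes all the interactions that obstruct localization.

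In Sec.~\ref{s2} we define the observables, and in Sec.~\ref{s3} we localize them. Sec.~\ref{s4} contains the exact formulae. In Sec.~\ref{s5} we test them and extract new predictions. Two appendices contain the matrix model technicalities.

\section{The Wilson line and the topological sector}\label{s2}

We follow the conventions of \cite{G}. We set $N_2=N$ and $N_1=N+M$, with $0\le M<k$ and $k>2$. The line $W$ is the fermionic Wilson line in the fundamental representation. It couples to the scalars $C_I$, $\bar C^I$ through the matrix $\mathcal M=\mathrm{diag}(-1,1,1,1)$.

The $\frac13$--BPS chiral primaries of dimension $L$ transform in the $[L,0,L]$ of $SU(4)$. They are products of traces of $\mathcal C=U^IC_I$ and $\bar{\mathcal C}=\bar V_I\bar C^I$, with $U\cdot\bar V=0$. We denote by $O_L$ the single-particle operator \cite{Aprile}. It is $\Tr(\bar{\mathcal C}\mathcal C)^L$ plus the multi-traces that make it orthogonal to all multi-trace operators. Symmetry fixes
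\begin{equation}
\langle O_L(x)O_L(0)\rangle=\frac{(U\!\cdot\!\bar V'\;U'\!\cdot\!\bar V)^L}{|x|^{2L}}\,,\qquad
\langle O_L(x)\rangle_W=c_L\left(\frac{-U\mathcal M\bar V}{2|x_\perp|}\right)^{L},
\end{equation}
where primes refer to the second operator and $\langle\cdots\rangle_W=\langle\cdots W\rangle/\langle W\rangle$.

The topological operators sit on a circle of radius $r$ around the line, with polarizations
\begin{equation}
U=\tfrac1{\sqrt2}\big(e^{-i\tau/2},0,e^{i\tau/2},0\big)\,,\qquad
\bar V=\tfrac1{\sqrt2}\big(e^{i\tau/2},0,-e^{-i\tau/2},0\big)\,.
\end{equation}
Then $U\mathcal M\bar V=-1$, and the operators $\cO_L=(2r)^LO_L$ satisfy
\begin{equation}\label{defs}
\langle\cO_L\cO_{L'}\rangle=\delta_{LL'}\,,\qquad
\langle\cO_L\rangle_W=c_L\,,\qquad
\langle\cO_L\cO_{L'}\rangle_W=\delta_{LL'}+d_{LL'}\,.
\end{equation}
Our goal is to compute $c_L$ and $d_{LL'}$. We take $L<k$, which is no restriction in the planar limit. Monopole operators of vanishing total charge have dimension at least $k$, so they cannot mix with our operators.

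On $S^3$ the line and the circle become two linked great circles. It was shown in \cite{G} that both kinds of insertion are annihilated by the nilpotent supercharge
\begin{equation}
Q=Q_0+Q'\,,\qquad Q_0=Q_2^{(\ell+)}\,,\qquad Q'=iQ_1^{(r-)}\,,
\end{equation}
in $\mathfrak{su}(2|1)_\ell\oplus\mathfrak{su}(2|1)_r$. The R-charges of the two factors are $R_\ell=R_C-R_H$ and $R_r=R_C+R_H$. Here $SU(2)_C$ rotates $(C_1,C_3)$ and $SU(2)_H$ rotates $(C_2,C_4)$.

\section{Localization of the topological sector}\label{s3}

\subsection{The twisted action}

The supercharge $Q_0$ belongs to an $\mathcal N=2$ algebra, and it is the one used for localization in \cite{KWY}. It singles out a Hopf fibration $S^3\to\mathbb{CP}^1$, of which both circles are fibers. We use local coordinates $t$ on the fiber and $z$ on the base. We also set $R=R_\ell$ and $F=-2R_r$, so that $(R,F)=(1,0)$ for $Q_0$ and $(R,F)=(0,2)$ for $Q'$.

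In $\mathcal N=2$ language, $C_1$ and $C_3$ give a pair of chirals $X,Y$ in conjugate bifundamental representations. Similarly, $C_2$ and $C_4$ give a pair $\tilde X,\tilde Y$. The superpotential $\mathcal W$ is linear in each of the four.

Correlators of $Q$-closed operators are unchanged if $Q$ is added to the BRST operator. In the Batalin-Vilkovisky formalism this does not require off-shell closure, since terms quadratic in the antifields compensate for the equations of motion.

For $Q_0$ alone the result is known \cite{ACMV,ESW,CDG}. After the elimination of auxiliary pairs, the fields and antifields assemble into superfields. These are forms in $dt$ and $d\bar z$ with values in $K^J$, where $K$ is the canonical bundle of the base and $J$ is the twisted spin. Each chiral $\Phi$ has a conjugate $\Psi_\Phi$, and the vector multiplets give $A$ and $B$. The action is
\begin{equation}\label{S0}
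S_0=\int\Big(\langle B,d'A+A^2\rangle+\frac{k}{4\pi}\langle A,\partial A\rangle+\sum_\Phi\Tr\Psi_\Phi\,d'_A\Phi+\mathcal W\Big)\,,
\end{equation}
where $d'=dt\,\partial_t+d\bar z\,\partial_{\bar z}$ and $\langle\,,\rangle$ is the difference of the two traces. Up to exact terms, operators and vertices are built from the superfields and their $\partial_z$ derivatives. The charges are
\begin{equation}\label{table}
\begin{array}{c|cccccc}
 & X,Y & \tilde X,\tilde Y & \Psi_X,\Psi_Y & \Psi_{\tilde X},\Psi_{\tilde Y} & A & B,\partial_z\\ \hline
R & 1/2&1/2&1/2&1/2&1&0\\
F & -1&1&1&-1&0&0\\
J & 1/4&1/4&3/4&3/4&0&1\\
n & 0&1&0&-1&0&0
\end{array}
\end{equation}
The charge $n$ in the last row is not a symmetry of ABJM, but it is conserved by every term of \eqref{S0} except $\mathcal W$.

We now treat $Q'$ as a perturbation and eliminate the same auxiliary fields. The new vertices are fixed by their charges.

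The density in \eqref{S0} has $R=2$, if $dt$ and $d\bar z$ are assigned $R=1$. Since $Q'$ carries one unit of $R$ less than $Q_0$, the fields in a vertex of order $p\geq1$ in $Q'$ carry $F=2p$ and $R\le 2-p$. The inequality allows for explicit factors of $dt$ and $d\bar z$. Every entry of \eqref{table} obeys $F\le2R$. Hence $p=1$, and the vertex is bilinear in $\tilde X,\tilde Y,\Psi_X,\Psi_Y$, possibly with factors of $B$ and $\partial_z$.

A closed vertex of spin $J$ must be multiplied by a holomorphic section of $K^{1-J}$. These sections form the representation of spin $J-1$ of $SU(2)_r$. Since $Q'$ belongs to a doublet, $J=3/2$. We conclude that
\begin{equation}\label{S}
S=S_0+\int s\,\big(\Tr\Psi_X\Psi_Y+\tilde G\big)\,.
\end{equation}
Here $s$ is a section of $K^{-1/2}$, which has one simple zero. The term $\tilde G$ is bilinear in $\tilde X,\tilde Y$ and contains one $\partial_z$ or one $B$. For constant $s$ in flat space, this is the type of deformation studied in \cite{Garner}.

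We will not need the coefficients in $\tilde G$. The coefficient of $\Tr\Psi_X\Psi_Y$ has been absorbed in $s$. It cannot vanish, because the argument below would then give a vanishing two-point function for the stress tensor multiplet.

\subsection{The local operators and the line}

The action \eqref{S} gives $QX\propto s\Psi_Y$, up to a gauge transformation. Thus $\Tr XY$ is closed only where $s=0$, and this fiber is the circle of the topological sector.

Near this circle $s=z$, and the gradings $J+F/4$ and $R+F/2$ are conserved. In the physical theory they are combinations of $R_H$ and of the rotation fixing the circle, so the topological operators are neutral under both. All entries of \eqref{table} have $J+F/4\ge0$, with equality only for $X$, $Y$ and $A$. The second grading excludes $A$. A topological operator is therefore represented by a gauge invariant polynomial in the $N\times N$ matrix $YX$.

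The component of lowest $F$ of an operator of dimension $L$ has $F=-2L$. It is the chiral operator obtained by replacing $\mathcal C,\bar{\mathcal C}$ with $X,Y$. Corrections from $Q'$ raise $F$, and so they lower the degree in $YX$. It follows that the operators of dimension at most $L$ correspond one to one to the invariant polynomials of degree at most $L$.

Near the Wilson line we can set $s=1$, and the conserved combination is $J-F/4$. It is the twisted translation along the topological circle, which leaves the line invariant. All entries of \eqref{table} have $J-F/4\geq0$, with equality only for $A$, $\tilde X$ and $\tilde Y$. Hence
\begin{equation}\label{Wsplit}
W=W_0[A]+(\text{terms with }n>0)\,.
\end{equation}
The term $W_0$ has $F=0$, so it is of order zero in $Q'$ and represents the line in $Q_0$-cohomology. By \cite{DT}, it is the sum of the bosonic loops of the two gauge groups.

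\subsection{Reduction to a matrix model}

We expand the path integral in $\mathcal W$, in $\tilde G$ and in the second term of \eqref{Wsplit}. Each of them has $n>0$. The rest of the action and the local operators are neutral, and a continuous symmetry has no anomaly in three dimensions. Since nothing carries negative $n$, these three terms do not contribute.

What remains is quadratic in the matter fields. Integrating them out gives a $Q_0$-closed functional of the $\mathcal N=2$ vector multiplets, to which the localization of \cite{KWY} applies. The vector multiplets freeze to constant Cartan elements $\mu_i$ and $\nu_j$, with $i\le N_1$ and $j\le N_2$. The vertex $s\Psi_X\Psi_Y$ does not affect the determinants, because it carries $F>0$. The weight is therefore $e^{i\pi k(\mu^2-\nu^2)}D^2$, and the line becomes $W(\mu,\nu)$, where
\begin{equation}
\begin{aligned}
D(\mu,\nu)&=\frac{\Delta(\mu)\Delta(\nu)}{\prod_{i,j}2\cosh\pi(\mu_i-\nu_j)}\,,\qquad
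\Delta(\mu)=\prod_{i<i'}2\sinh\pi(\mu_i-\mu_{i'})\,,\\
W(\mu,\nu)&=\sum_ie^{2\pi\mu_i}+\sum_je^{2\pi\nu_j}\,.
\end{aligned}
\end{equation}

In this background, the action for $X$, $Y$, $\Psi_X$, $\Psi_Y$ is the $Q$-twisted action of a free hypermultiplet with real masses $\sigma=\mu_i-\nu_j$. Its correlators on the circle were computed in \cite{DPY}. They are those of the Gaussian quantum mechanics $\oint Y(\partial_\tau+\sigma)X$ with antiperiodic fields, whose partition function is $1/(2\cosh\pi\sigma)$. One can also see this from \eqref{S}. Eliminating $\Psi_X$ and $\Psi_Y$ leaves $s^{-1}d'_AX\,d'_AY$, which is a total derivative except for its residue at $s=0$.

In the quantum mechanics, $YX$ is the $U(N)$ current. Its insertions differentiate the partition function with respect to the $U(N)$ holonomy. An invariant polynomial of degree $L$ thus acts as a Casimir operator of order $L$. By Harish-Chandra's theorem, the Casimir operators act on class functions as
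\begin{equation}
\Delta(\nu)^{-1}\,P\Big(\frac{\partial_\nu}{2\pi i}\Big)\,\Delta(\nu)\,,
\end{equation}
and this is a degree-preserving algebra isomorphism onto the symmetric polynomials $P$ in $N$ variables. See \cite{DG} for related applications to sphere correlators. Denoting the corresponding operator by $\cO_P$, we obtain
\begin{equation}\label{loc}
\langle\cO_P\,W\rangle\propto\int d\mu\,d\nu\;e^{i\pi k(\mu^2-\nu^2)}\;W(\mu,\nu)\,D(\mu,\nu)\;P\Big(\frac{\partial_\nu}{2\pi i}\Big)D(\mu,\nu)\,.
\end{equation}
Several insertions correspond to the product of their polynomials, and vacuum correlators are obtained by omitting $W$.

We have not computed the lower degree terms in the polynomial of a given operator, and there is no need to. Operators of different dimension are orthogonal in the vacuum. Hence the operators of dimension $L$ are exactly the polynomials of degree $L$ that are orthogonal to all those of lower degree, as in \cite{Gerch}.

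\section{Exact formula for chiral primary correlators}\label{s4}

\subsection{Finite rank}

The derivatives in \eqref{loc} become multiplications after a Fourier transform. We show in App.~\ref{appa} that the Wilson line also acts by multiplication in the new variables. Let $\av$ be the normalized average over $\mathbb R^N$ with the positive weight
\begin{equation}\label{measure}
\prod_{i<j}\tanh^2\frac{\pi(x_i-x_j)}{k}\;\prod_{j}\frac{\prod_{m\in\mathcal S}\tanh\frac{\pi(x_j+im)}{k}}{e^{\pi x_j}+(-1)^Me^{-\pi x_j}}\,,\qquad
\mathcal S=\Big\{-\tfrac{M-1}2,\dots,\tfrac{M-1}2\Big\}\,.
\end{equation}
Then
\begin{equation}\label{finite}
\langle\cO_P\rangle=\av[P]\,,\qquad
\langle\cO_P\rangle_W=\frac{\av[P\,w]}{\av[w]}\,,\qquad
w(x)=2\sum_{j=1}^Ne^{2\pi x_j/k}+\frac{\sin(\pi M/k)}{\sin(\pi/k)}\,.
\end{equation}
The integrals converge for $k>2$. Together with Gram-Schmidt orthogonalization, Eq.~\eqref{finite} determines the topological correlators of any number of chiral primaries with the line, including the multi-trace ones.

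The weight \eqref{measure} is the known Fermi gas form of the partition function \cite{MP,AHS,Honda}, and similar rewritings of the vev of the loop appear in \cite{HHMO,HatOk,KM}. The new content of \eqref{finite} is that polynomial insertions compute local operators at general $k$.

\subsection{The planar limit}

We take $k\to\infty$ with $L$ and $\lambda_{1,2}=N_{1,2}/k$ fixed, and set $b=\lambda_1-\lambda_2$. Let $\eK$ and $\eE$ be the complete elliptic integrals of modulus $\tanh a$, and let a dot denote $\partial_a$. The parameter $a$ is related to the couplings by
\begin{equation}\label{mirror}
\lambda_2=\frac1{\pi^2}\int_0^a\frac{\eK\,\sinh a}{\Omega}\,da\,,\qquad \Omega=\sqrt{\sinh^2a+\sin^2\pi b}\,.
\end{equation}
For $L\ge1$ we define functions $H_L(a)$, vanishing at $a=0$, by
\begin{equation}\label{Hrec}
\dot H_1=\frac{2}{\pi^2}\,\eK^2\tanh a\,,\qquad
\dot H_L=L^2\,\frac{H_{L-1}^2}{\dot H_{L-1}}\,,\qquad
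\beta_L\equiv\frac{\dot H_L}{H_L}\,.
\end{equation}
We also define functions $\cI_L(a)$ by
\begin{equation}\label{Irec}
\cI_0=1\,,\qquad \cI_1=\Big(1-\frac{\eE}{\eK}\Big)\coth a\,,\qquad \cI_{L+1}=\cI_{L-1}-\beta_L\,\cI_L\,.
\end{equation}
Our result, at leading order in $1/N$ and for any value of the couplings, is
\begin{equation}\label{main}
\boxed{\;c_L=\frac{\pi}{k\,\Omega}\sqrt{\beta_L\sinh2a}\;\,\cI_L\,,\qquad
d_{LL'}=\frac{2\pi^2}{k^2}\sqrt{\beta_L\beta_{L'}}\;\,\cI_{|L-L'|+1}\;}
\end{equation}
The rest of this section derives it.

We use the variable $u=2\pi x/k$. The interaction between eigenvalues is described by the positive operator
\begin{equation}
(\cG\rho)(u)=-2\int du'\,\rho(u')\log\Big|\tanh\frac{u-u'}{2}\Big|\,.
\end{equation}
In App.~\ref{appb} we show that the eigenvalues fill the interval $[-a,a]$, with $a$ given by \eqref{mirror}, and that $\av[w]=k\Omega/\pi$.

Let $[f]=\sum_jf(u_j)-\av\sum_jf(u_j)$. In the planar limit these variables are Gaussian, with higher cumulants suppressed by powers of $1/N$. Their covariance is given by the inverse of $\cG$ on the interval,
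\begin{equation}
(f,g)=\int_{-a}^adu\,f\,\cG^{-1}g\,,\qquad
\av\big[[f][g]\big]=(f,g)-\frac{(f,1)(1,g)}{(1,1)}\,.
\end{equation}
The last term keeps the number of eigenvalues fixed.

The key property of the form $(f,g)$, also proved in App.~\ref{appb}, is its dependence on the endpoints. There are linear functionals $f\mapsto f_\pm$, exchanged by $u\to-u$, such that moving the two endpoints outwards by $\delta a_\pm$ gives
\begin{equation}\label{edge}
\delta(f,g)=f_+g_+\,\delta a_++f_-g_-\,\delta a_-\,.
\end{equation}
The kernel of $\cG$ is translation invariant, so a rigid shift of the interval is equivalent to a shift of $f$ and $g$. This yields
\begin{equation}\label{two}
\partial_a(f,g)=f_+g_++f_-g_-\,,\qquad (f',g)+(f,g')=f_+g_+-f_-g_-\,.
\end{equation}

\paragraph{The one-point function}

Let $P_L(u)$ be the monic orthogonal polynomials of the form $(\,,)$. We set
\begin{equation}
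H_L=(P_L,P_L)\,,\qquad p_L=P_L/\sqrt{H_L}\,,\qquad e_L=(p_L)_+=(-1)^L(p_L)_-\,.
\end{equation}
In the Gaussian limit, $[p_L]$ has unit norm. It is orthogonal to all polynomials of lower degree and to all products of traces of total degree $L$. Therefore $\cO_L=[p_L]+O(1/N)$. Since $w=\av[w]+2[e^u]$, we get
\begin{equation}\label{cL}
c_L=\frac{2\pi}{k\Omega}\,(p_L,e^u)\,.
\end{equation}

The polynomial $\dot P_L$ has degree less than $L$, so the first identity in \eqref{two} gives $\dot H_L/H_L=2e_L^2$. The second identity, applied to $p_L$ and $p_l$ with $l<L$, gives
\begin{equation}\label{deriv}
p_L'=2e_L\sum_{l=L-1,L-3,\dots}e_l\,p_l\,.
\end{equation}
Comparing the leading coefficients, we find $L\sqrt{H_{L-1}/H_L}=2e_Le_{L-1}$. Thus all the $e_L$ have the sign of $e_0$, which we take positive. Squaring this relation gives the recursion \eqref{Hrec}. The initial condition follows from $H_L\le(u^L,u^L)=O(a^{2L})$.

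Next we set $g=e^u$ and $y_L=(p_L,g)/e_L$. Since $g'=g$, Eqs.~\eqref{two} and \eqref{deriv} imply
\begin{equation}\label{ysum}
y_L=g_+-(-1)^Lg_--\sum_{l=L-1,L-3,\dots}\beta_l\,y_l\,.
\end{equation}
Subtracting this equation at $L-1$ from the one at $L+1$ gives $y_{L+1}=y_{L-1}-\beta_Ly_L$.

It remains to find the initial data. Let $\tilde\eK$ be the complementary elliptic integral. From App.~\ref{appb} and Legendre's relation,
\begin{equation}\label{seed}
H_0=\frac{\eK}{\pi\tilde\eK}\,,\qquad (1,e^u)=\frac{\cosh a}{2\tilde\eK}\,,\qquad
\dot H_0=2(1_+)^2=\frac{\coth a}{2\tilde\eK^2}\,.
\end{equation}
Then $\dot H_1=H_0^2/\dot H_0$ takes the form given in \eqref{Hrec}. Using also $\partial_a(1,g)=1_+(g_++g_-)$, we obtain
\begin{equation}
y_0=\frac{(1,e^u)}{1_+}=\sqrt{\sinh a\cosh a}\,,\qquad
\frac{y_1}{y_0}=\partial_a\log\frac{(1,e^u)}{H_0}=\Big(1-\frac{\eE}{\eK}\Big)\coth a\,.
\end{equation}
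Therefore $y_L=y_0\,\cI_L$. Inserting $(p_L,e^u)=\sqrt{\beta_L/2}\;y_L$ in \eqref{cL} gives the first formula in \eqref{main}.

\paragraph{The two-point function}

We first need the third cumulant. Let us multiply the weight by $\exp\epsilon\sum_jh(u_j)$, at fixed chemical potential $\zeta$. The density changes by $\epsilon\,\cG^{-1}h$. The unperturbed density vanishes as a square root at the endpoints, so the edge singularities of $\cG^{-1}h$ correspond to shifts $\delta a_\pm=\epsilon\gamma h_\pm$, with $\gamma$ independent of $h$. The choice $h=1$ is a shift of $\zeta$, and so \eqref{seed} and \eqref{zeta} give
\begin{equation}
\gamma=\frac{1}{1_+\,\dot\zeta}=\frac{2\pi\Omega}{k\,y_0}\,.
\end{equation}
If $(h,1)=0$, the number of eigenvalues does not change. Differentiating the covariance with \eqref{edge}, we find for $f$, $\tilde f$ and $h$ orthogonal to $1$
\begin{equation}\label{third}
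\av\big[[f][\tilde f][h]\big]=\gamma\,\big(f_+\tilde f_+h_++f_-\tilde f_-h_-\big)\,.
\end{equation}

Now let $\ell=L-L'\ge0$. By \eqref{finite}, $d_{LL'}=2\,\av\big[\cO_L\cO_{L'}[e^u]\big]/\av[w]$. For $1\le l\le\ell$, the product $\cO_{L'}[p_l]$ is a combination of multi-traces of degree at most $L$ and of terms of lower degree. It is therefore exactly orthogonal to $\cO_L$. This allows us to replace $e^u$ with
\begin{equation}
h=e^u-\sum_{l=0}^{\ell}(p_l,e^u)\,p_l\,.
\end{equation}

Both operators contain double-trace terms of order $1/N$, which could compete with \eqref{third}. Those in $\cO_L$ are $[p_l][p_{l'}]$ with $l+l'\le L$. Contracting one factor with $[p_{L'}]$ leaves a factor of degree at most $\ell$, which is orthogonal to $h$. Those in $\cO_{L'}$ contain no factor of degree $L$, so they cannot contract with $[p_L]$. Self-contractions cancel because the vacuum one-point functions vanish.

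Only \eqref{third} survives. By \eqref{ysum} we have $h_++(-1)^\ell h_-=y_{\ell+1}$, and therefore
\begin{equation}
d_{LL'}=\frac{2\pi}{k\Omega}\,\gamma\,e_Le_{L'}\,y_{\ell+1}\,.
\end{equation}
This is the second formula in \eqref{main}.

\section{Discussion and checks}\label{s5}

\subsection{Exact checks}

For $k=1$ and $M=0$, the weight \eqref{measure} is the matrix model of the dual $U(N)$ Yang-Mills theory with one adjoint and one fundamental hypermultiplet. The vacuum formula in \eqref{finite} then coincides with the Coulomb branch formula of \cite{DPY,DFPY}, as the duality requires.

For $N_1=N_2=1$ the weight is $1/\cosh\pi x$. Its orthonormal polynomials have the generating function
\begin{equation}
\cos\theta\;e^{2\theta x}=\sum_{L\geq0}p_L(x)\tan^L\theta\,.
\end{equation}
Setting $\theta=\pi/k$, we find that the normalized operator $(\bar{\mathcal C}\mathcal C)^L$ has one-point function $\tan^L(\pi/k)$. The scalars of the abelian theory are Gaussian even in the presence of the line, and Wick's theorem indeed requires an $L$-th power.

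The mass deformation of \cite{G} shifts $\nu$ in one factor of $D$. The Ward identity of that paper then identifies $\Tr\bar{\mathcal C}\mathcal C$ with $\sum_jx_j/4\pi r$. Its one-point function is $\mathcal B/r$, where $\mathcal B$ is the bremsstrahlung function. Eq.~\eqref{main} gives
\begin{equation}
\mathcal B=\frac{k}{8\pi^2}\sqrt{H_1}\,c_1=\frac{(\eK-\eE)\cosh a}{4\pi^2\,\Omega}\,.
\end{equation}
For equal ranks, \eqref{mirror} is the mirror map of \cite{DMP} with $\kappa=4\sinh a$. We then recover the known result $\mathcal B=\frac{\kappa}{64\pi}\,{}_2F_1\big(\frac12,\frac12;2;-\frac{\kappa^2}{16}\big)$ \cite{BPV,Preti}.

\subsection{Weak coupling}

At small $a$, Eq.~\eqref{Hrec} gives
\begin{equation}
H_L=L\Big(\frac a2\Big)^{2L}\Big(1+\delta_{L,1}\frac{a^2}{12}+O(a^4)\Big)\,.
\end{equation}
Since $p_L$ is orthogonal to lower powers of $u$, $\cI_L$ is of order $a^L$. We can therefore iterate \eqref{Irec} in the form $\cI_{L-1}/\cI_L=\beta_L+\cI_{L+1}/\cI_L$, and find
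\begin{equation}
\cI_L=\frac{(a/2)^L}{L!}\Big(1-\frac{a^2}{12}-\frac{La^2}{4(L+1)}+O(a^4)\Big)\,.
\end{equation}
With $l_i=\pi\lambda_i$, the inversion of \eqref{mirror} reads
\begin{equation}
a^2=4l_1l_2\Big(1-\frac{(l_1+l_2)^2}{6}+\dots\Big)\,,\qquad
\Omega=(l_1+l_2)\Big(1-\frac{l_1^2+l_2^2-4l_1l_2}{6}+\dots\Big)\,.
\end{equation}
The one-point functions through two loops are then
\begin{multline}\label{weak}
c_L=\frac{2}{N_1+N_2}\,\frac{(l_1l_2)^{L/2}}{\sqrt L\,(L-1)!}\bigg[1-\frac{L(l_1+l_2)^2}{12}+\frac{l_1^2+l_2^2-4l_1l_2}{6}\\
+\frac{l_1l_2}{L+1}+\delta_{L,1}\frac{l_1l_2}{6}+\dots\bigg]\,.
\end{multline}

The prefactor can be checked with Feynman diagrams, as in \cite{JWY}. Each scalar bilinear on the line, contracted with the operator, gives
\begin{equation}
\frac{2\pi}{k}\int_{-\infty}^{\infty}\frac{dx_3}{16\pi^2(r^2+x_3^2)}=\frac1{8kr}\,.
\end{equation}
Path ordering gives $1/L!$, there are $L$ planar contractions, and each of the two diagonal blocks contributes a color factor $(N_1N_2)^L$. We divide by $\langle W\rangle=N_1+N_2$ and by the free norm $\sqrt L\,(N_1N_2)^{L/2}/(8\pi r)^L$. The result is the prefactor of \eqref{weak}, for every $L$.

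For $L=1$, the correction in \eqref{weak} agrees with the planar part of the expansions in \cite{G}. For $L\geq2$ it is a prediction.

For the two-point function we find at leading order
\begin{equation}
d_{LL'}=\frac{2\pi^2}{k^2}\,\sqrt{LL'}\;\frac{(l_1l_2)^{\ell/2}}{(\ell+1)!}\,,\qquad \ell=|L-L'|\,.
\end{equation}
The relative correction to the dimension one two-point function is $-\frac{\pi^2}{6k^2}(N_1^2+N_2^2-14)$ with the line \cite{G}, and $-\frac{\pi^2}{6k^2}(N_1^2+N_2^2-2)$ without it \cite{Gorini}. The difference is $2\pi^2/k^2$, in agreement with $d_{11}$.

\subsection{Strong coupling}

At large $a$ we have $\eK=a+\log2$ and $\eE=1$, up to exponentially small terms. For equal ranks, $\eK=\pi\sqrt{2(\lambda-1/24)}$ to the same accuracy \cite{DMP}. By induction, \eqref{Hrec} gives $H_L\propto\eK^{2L+1}\big(1+O(\eK^{-3})\big)$, so that $\beta_L=(2L+1)/\eK+O(\eK^{-4})$. Then \eqref{Irec} becomes the recursion of the Bessel functions $I_{L+1/2}(\eK)$, with $\cI_1=1-1/\eK$. We obtain
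\begin{align}
c_L&=\frac{\pi}{k}\sqrt{\frac{2(2L+1)}{\eK}}\left[1-\frac{L(L+1)}{2\eK}+\frac{(L-1)L(L+1)(L+2)}{8\eK^2}+O(\eK^{-3})\right],\label{strong}\\
d_{LL'}&=\frac{2\pi^2}{k^2}\,\frac{\sqrt{(2L+1)(2L'+1)}}{\eK}\left[1-\frac{(\ell+1)(\ell+2)}{2\eK}+O(\eK^{-2})\right].
\end{align}

The probe M2-brane computation of \cite{ZJW}, Eq.~(3.60) there, gives the coefficient $2^{L+1/4}\sqrt{\pi(2L+1)}/(k\lambda^{1/4})$. It multiplies a spherical harmonic, which for our polarizations is $(U^1\bar V_1)^L=2^{-L}$. The holographic prediction is thus
\begin{equation}
c_L=\frac{2^{1/4}\sqrt{\pi(2L+1)}}{k\,\lambda^{1/4}}\,.
\end{equation}
This is exactly the leading term of \eqref{strong}. In \cite{ZJW} a comparison with field theory was possible only for $L=1$. The agreement for all $L$ involves no adjustable constant, and it tests the argument of Sec.~\ref{s3} far from perturbation theory. The remaining terms of \eqref{strong} are predictions for the quantum corrections on the string worldsheet.

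\section{Conclusion and outlook}

We have localized the topological sector of ABJM theory in the presence of the $\frac12$--BPS Wilson line. This extends the results of \cite{G} from the stress tensor multiplet to chiral primaries of arbitrary dimension. The formula \eqref{finite} holds at finite rank and level. The solution \eqref{main} holds at leading order in $1/N$, for fixed dimensions and any coupling.

We have not treated monopole operators, which are needed at finite $k$ for dimensions $L\ge k$. We have also not computed the $1/N$ corrections to \eqref{main}. Since \eqref{finite} is a Fermi gas average, the methods of \cite{AGG,BKT} should apply to them.

Finally, for equal ranks $a/2\pi$ is the conjectured interpolating function $h(\lambda)$ of the integrable spin chain \cite{GS}. Eq.~\eqref{main} is therefore a target for a finite coupling version of the integrable boundary state of \cite{JWY}, for every length of the chain.

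\appendix

\section{The Fourier transform of the matrix model}\label{appa}

The Cauchy-Vandermonde identity states that
\begin{equation}\label{CV}
D(\mu,\nu)=\pm\det\big[\,\phi(\mu_i-\nu_j)\;\big|\;e^{2\pi m\mu_i}\,\big]\,,\qquad \phi(y)=\frac{e^{\pi My}}{2\cosh\pi y}\,.
\end{equation}
The rows are labeled by $i$, and the columns by $j$ and by $m\in\mathcal S$. By adding multiples of the last $M$ columns, we can replace $\phi$, up to a sign, with $1/(2\cosh\pi y)$ for even $M$ and with $\frac12\tanh\pi y$ for odd $M$. Up to a constant, these two functions equal
\begin{equation}
\int dx\,\frac{e^{-2\pi ixy}}{e^{\pi x}+(-1)^Me^{-\pi x}}\,,
\end{equation}
with a principal value for odd $M$.

We use this representation for the differentiated factor of $D$ in \eqref{loc}. The rest of the integrand is antisymmetric in $\mu$, so we can keep only the diagonal term of the determinant. The derivatives then produce $P(x)$, and
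\begin{equation}\label{step}
\langle\cO_PW\rangle\propto\int d^Nx\,\frac{P(x)}{\prod_j\big(e^{\pi x_j}+(-1)^Me^{-\pi x_j}\big)}\;\mathcal F[WD](\xi,x)\,,\qquad \xi=(x_1,\dots,x_N,i\mathcal S)\,.
\end{equation}
Here we defined
\begin{equation}
\mathcal F[G](\xi,\eta)=e^{i\pi(\xi^2-\eta^2)/k}\int d\mu\,d\nu\;e^{i\pi k(\mu^2-\nu^2)-2\pi i(\xi\cdot\mu-\eta\cdot\nu)}\,G(\mu,\nu)\,,
\end{equation}
and used the fact that $\xi^2-x^2$ is a constant.

As usual for this matrix model, Fresnel integrals are defined by completing the square. On the entries of \eqref{CV}, the transform acts as
\begin{equation}\label{rules}
\begin{aligned}
\phi(\mu-\nu)&\mapsto k^{-1}\,\phi\big((\xi-\eta)/k\big)\,,\\
e^{2\pi m\mu}&\mapsto k^{-1/2}e^{i\pi/4}\,e^{i\pi m^2/k}\,e^{2\pi m\xi/k}\,,\\
e^{2\pi m\nu}&\mapsto k^{-1/2}e^{-i\pi/4}\,e^{-i\pi m^2/k}\,e^{2\pi m\eta/k}\,.
\end{aligned}
\end{equation}
The first rule follows because the integral at fixed $\mu-\nu$ gives a delta function. Applying the rules term by term, we get $\mathcal F[D]=C\,D(\xi/k,\eta/k)$ with a constant $C$.

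The product $WD$ is a sum of determinants, each with one modified column. The column $j$ is multiplied by $e^{2\pi\mu_i}+e^{2\pi\nu_j}$ and becomes $e^{\pi(M+1)\mu_i}e^{\pi(1-M)\nu_j}$. The column $m$ is multiplied by $e^{2\pi\mu_i}$, which gives a non-zero determinant only for $m=(M-1)/2$. In both cases, \eqref{rules} produces the same additional phase
\begin{equation}
\exp\frac{i\pi}{4k}\big[(M+1)^2-(M-1)^2\big]=e^{i\pi M/k}\,.
\end{equation}
Hence $\mathcal F[WD]=C\,e^{i\pi M/k}\,(WD)(\xi/k,\eta/k)$.

At the point required in \eqref{step}, $W$ equals $w(x)$, and $D$ is a non-zero constant times the product of hyperbolic tangents in \eqref{measure}. For odd $M$, the factor with $m=0$ cancels the pole at $x_j=0$. All the constants drop out of normalized correlators, and we obtain \eqref{finite}.

\section{The planar saddle and its fluctuations}\label{appb}

\paragraph{The saddle}

At large $k$, the weight \eqref{measure} is $\exp\big(-k\int\mathcal U\rho-\frac12\int\rho\,\cG\rho\big)$, where $\rho$ is the density of the $u_j$, normalized to $N$. Replacing the sum over $m$ with an integral, we find for $u>0$
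\begin{equation}
\mathcal U'(u)=\frac12-\int_{-b/2}^{b/2}\frac{dv}{\sinh(u+2\pi iv)}=\frac1\pi\arctan\frac{\sinh u}{\sin\pi b}\,.
\end{equation}
The Fourier transform of the kernel of $\cG$ is $(2\pi/p)\tanh(\pi p/2)>0$, so the minimum is unique. It satisfies $\cG\rho+k\,\mathcal U=\zeta$ on the support and $\cG\rho+k\,\mathcal U\geq\zeta$ outside.

We introduce an auxiliary density on $[-a,a]$, together with its resolvent:
\begin{equation}
\varrho_a(u)=\frac{1}{\pi\sqrt{\sinh^2a-\sinh^2u}}\,,\qquad
\int\frac{\varrho_a(u')\,du'}{\sinh(u-u')}=\frac1{\sqrt{\sinh^2u-\sinh^2a}}\,.
\end{equation}
The second equality holds because both sides change sign under $u\to u+i\pi$, decay at infinity, and have the same discontinuity. It follows that $(\cG\varrho_a)'$ vanishes on the interval and equals $-2/\sqrt{\sinh^2u-\sinh^2a}$ for $u>a$. By integration,
\begin{equation}\label{aux}
\cG\varrho_a\big|_{[-a,a]}=\frac{2\tilde\eK}{\cosh a}\,,\qquad \int\varrho_a=\frac{2\eK}{\pi\cosh a}\,,\qquad \int\varrho_a\,e^u=1\,.
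\end{equation}
Thus $\cG^{-1}1=\varrho_a\cosh a/2\tilde\eK$, which gives the first two equations in \eqref{seed}.

The saddle is the superposition
\begin{equation}
\rho=\frac{k}{2\pi}\int_0^ada'\;\dot\Omega(a')\,\varrho_{a'}\,.
\end{equation}
Indeed, for $0<u<a$,
\begin{equation}
(\cG\rho)'(u)=-\frac k\pi\int_{\sin\pi b}^{\Omega(u)}\frac{d\Omega}{\sqrt{\Omega(u)^2-\Omega^2}}=-k\,\mathcal U'(u)\,.
\end{equation}
For $u>a$ the integral stops at $\Omega(a)$, so $\cG\rho+k\,\mathcal U$ increases, as required. With \eqref{aux}, the condition $\int\rho=N$ becomes \eqref{mirror}. We also obtain
\begin{equation}\label{zeta}
\av[w]=\frac k\pi(\Omega-\sin\pi b)+\frac k\pi\sin\pi b=\frac{k\Omega}{\pi}\,,\qquad
\dot\zeta=\frac{k\,\tilde\eK\sinh a}{\pi\,\Omega}\,.
\end{equation}

\paragraph{The variation of the endpoints}

Eq.~\eqref{edge} is a variational formula of the Hadamard type, familiar from Krein's theory of convolution equations on an interval. We give a direct proof.

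Consider the interval $[-a_-,a_+]$ and an analytic function $f$. The derivative of the equation $\cG\rho_f=f$ has a Cauchy kernel in the variable $e^{2u}$, and its one free constant is fixed by the undifferentiated equation. The solution is therefore an analytic function divided by $\sqrt{(a_+-u)(u+a_-)}$, and it depends smoothly on $a_\pm$. Let $\alpha(f)$ be the coefficient of $(a_+-u)^{-1/2}$ in $\rho_f$.

The distribution $\partial\rho_f/\partial a_+$ is annihilated by $\cG$ inside the interval. Its only non-integrable singularity is $-\frac12\alpha(f)(a_+-u)^{-3/2}$. Two such distributions with the same singularity differ by an integrable density annihilated by $\cG$, which vanishes by positivity. Hence $\partial\rho_f/\partial a_+$ is $\alpha(f)$ times a distribution that does not depend on $f$.

It follows that $\partial(f,g)/\partial a_+$ is $\alpha(f)$ times a linear functional of $g$. By the symmetry of the form, it is a constant times $\alpha(f)\alpha(g)$. The left endpoint is related to the right one by reflection. The constant is positive, because $(1,1)=\eK/\pi\tilde\eK$ increases with $a$. Absorbing its square root into $\alpha$ defines $f_+$ and proves \eqref{edge}.

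\end{document}
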